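# Well-posedness of the characteristic boundary Riemann problem with physical viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and Lipschitz stability for the small-amplitude boundary Riemann problem associated with a hyperbolic–parabolic system of conservation laws, including the doubly characteristic case. In that case Bianchini and Spinolo proved existence for strictly hyperbolic systems, under two structural hypotheses on the hyperbolic block. We remove one of these hypotheses, and we replace the other, together with strict hyperbolicity, by constant multiplicity conditions. In this generality boundary layers may have to contain subshocks, and we treat them by an $L^1$ method.

## 1. Introduction

### 1.1 The problem and the known results

Consider on $x>0$ the system

$$
z_t+f^{\rm h}(u)_x=0,\qquad g^{\rm p}(u)_t+f^{\rm p}(u)_x=\varepsilon\,(b(u)v_x)_x,\qquad u=(z,v)\in\mathbb R^h\times\mathbb R^{n-h},\tag{1}
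$$

with smooth coefficients. The *boundary Riemann problem* asks for a self-similar solution of the inviscid system with a constant initial state, whose trace is joined to a constant boundary datum by a steady solution of (1).

Two degeneracies can occur: the Jacobian of the full flux can be singular, and so can the *hyperbolic block* $\partial_zf^{\rm h}$. When both occur the boundary is *doubly characteristic*.

To my knowledge, the best results for general systems are the following. All assume strict hyperbolicity.

* Bianchini and Spinolo [BS1] constructed a solution for systems in Kawashima–Shizuta normal form [KS] that satisfy the Kawashima–Shizuta coupling condition and *block linear degeneracy*. The latter requires in particular that $\dim\ker\partial_zf^{\rm h}$ be constant.
* In [BS2, Theorem 1.1] they proved existence in the doubly characteristic case, replacing block linear degeneracy by the two hypotheses below. Uniqueness is stated there as expected, but is not proved.
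  * *Hypothesis 4:* $\partial_zf^{\rm h}=\alpha\,\mathrm{Id}$ for a scalar function $\alpha$.
  * *Hypothesis 5:* at every zero of $\alpha$, the differential $d\alpha$ is a nonzero combination of the rows of $Df^{\rm h}$.
* Christoforou and Spinolo [CS] proved uniqueness when the viscosity matrix is invertible ($h=0$).
* Ancona, Marson and Spinolo [AMS] extended existence to small $BV$ data. They keep the structural hypotheses of [BS1] or [BS2], and assume that every field is genuinely nonlinear or linearly degenerate.

### 1.2 Hypotheses

Put $g=(z,g^{\rm p})$ and $f=(f^{\rm h},f^{\rm p})$. We work near a reference state, normalized so that $u=0$ and $g(0)=f(0)=0$.

Let $\mathcal A(u)$ be a smooth family of matrices, and let $\lambda$ be a semisimple eigenvalue of $\mathcal A(0)$ of multiplicity $m$. We say that $\lambda$ has *constant multiplicity* if, for $u$ near $0$, $\mathcal A(u)$ has an eigenvalue near $\lambda$ of geometric multiplicity $m$. That eigenvalue is then smooth in $u$. The condition is automatic when $m=1$.

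**(H1)** There is an invertible matrix $S$ such that:

* $E=S\,Dg(0)$ is symmetric, positive definite and block diagonal;
* $A=S\,Df(0)$ is symmetric;
* $B=S\operatorname{diag}(0,b(0))=\operatorname{diag}(0,B_{22})$, with $v\cdot B_{22}v>0$ for $v\ne0$.

**(H2)** $\ker A\cap\ker B=\{0\}$.

Write $w=g(u)$ and $F=f\circ g^{-1}$.

**(H3)** The nonnegative eigenvalues of $DF(0)$ have constant multiplicity.

**(H4)** If $0$ is an eigenvalue of $\partial_zf^{\rm h}(0)$, it has constant multiplicity. Its continuation is denoted by $\alpha(u)$.

By (H1), $b(0)$ is invertible, $S_{12}=0$, and $(A_{11},A_{12})=E_{11}Df^{\rm h}(0)$. Thus $\partial_zf^{\rm h}(0)$ is self-adjoint for the scalar product given by $E_{11}$. Let $\Pi_-,\Pi_0,\Pi_+$ be its negative, zero and positive spectral projections, of ranks $h_-,m,h_+$.

Likewise, $DF(0)$ is self-adjoint for $\langle Dg(0)a,Dg(0)a'\rangle=a\cdot Ea'$. We write $w=(w_-,w_0,w_+)$ for its spectral splitting, with dimensions $n_-,\mu,n_+$. These scalar products are used throughout, and variables of dimension zero are omitted.

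### 1.3 The theorem

For a simple eigenvalue of a flux, parametrize the Hugoniot curve through a right state $X^+$ by its spectral component $k$ at the reference state. Let $\sigma(X^+;k)$ be the shock speed. A jump of speed $\sigma$ is *admissible* if $\sigma(X^+;k)\le\sigma$ between its two states; this is Liu's condition [L]. Small jumps belonging to a multiple eigenvalue are contact discontinuities (see Lemma 1), and all of them are called admissible. We take $BV$ functions to be right-continuous.

**Definition.** A *solution* with data $w_{\rm in}$ and $u_b=(z_b,v_b)$ is a pair $(w,\varphi)$ with the following properties.

**(S1)** $w\in BV(0,\infty)$, $w(+\infty)=w_{\rm in}$, and $w(x/t)$ is a weak solution of $w_t+F(w)_x=0$ with admissible jumps. Put $\bar w=w(0+)$ and $c=(c^{\rm h},c^{\rm p})=F(\bar w)$.

**(S2)** $\varphi=(z,v)$, with $z\in BV_{\rm loc}[0,\infty)$ and $v$ Lipschitz, and almost everywhere
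$$
f^{\rm h}(\varphi)=c^{\rm h},\qquad b(\varphi)v'=f^{\rm p}(\varphi)-c^{\rm p}.\tag{2}
$$
Each jump of $z$, at a point $x$, is an admissible stationary jump for $f^{\rm h}(\cdot,v(x))$.

**(S3)** $\varphi(x)\to\underline u$ as $x\to\infty$, so that $f(\underline u)=c$. The stationary jump from $g(\underline u)$ on the left to $\bar w$ on the right is trivial or admissible.

**(S4)** $v(0)=v_b$ and $\Pi_+c^{\rm h}=\Pi_+f^{\rm h}(u_b)$. Moreover, if $\Pi_0z(0+)\neq\Pi_0z_b$, then:

* when $m=1$, the speeds for the flux $f^{\rm h}(\cdot,v_b)$ satisfy $\sigma(z(0+);k)\le0$ for all $k$ between $\Pi_0z(0+)$ and $\Pi_0z_b$;
* when $m\ge2$, $\alpha(\varphi(0+))\le0$.

Thus (S4) prescribes the parabolic variables and the strictly incoming hyperbolic flux. On the characteristic mode it imposes the Bardos–LeRoux–Nédélec condition [BLN].

**Theorem.** *Assume* (H1)–(H4), *and let $\Xi$ be one plus the spectral radius of $DF(0)$. There are $\rho,\epsilon_0,\gamma,C>0$ such that the following holds for $|w_{\rm in}|+|u_b|\le\epsilon_0$.*

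**(a)** *There is exactly one solution with $\sup|w|\le\rho$ and $\sup|\varphi|\le\rho$. It satisfies*
$$\sup|w|+\operatorname{TV}w\le C(|w_{\rm in}|+|u_b|),$$
*and $\sup|\varphi|\to0$ as the data tend to $0$.*

**(b)** *The solutions for two such pairs of data satisfy*
$$
\int_0^\Xi|w-\tilde w|\,d\xi+|c-\tilde c|+\int_0^\infty e^{-\gamma x}|\varphi-\tilde\varphi|\,dx\le C\big(|w_{\rm in}-\tilde w_{\rm in}|+|u_b-\tilde u_b|\big).
$$

**(c)** *Conservative systems satisfying Hypotheses 1–5 of* [BS2] *have the form* (1) *and satisfy* (H1)–(H4). *For them $\varphi$ is smooth, and* (S4) *is the boundary condition $\boldsymbol\beta=0$ of* [BS2].

The improvements on [BS2, Theorem 1.1] are the following.

1. Uniqueness and Lipschitz stability are proved. These are new even under the hypotheses of [BS2].
2. Hypothesis 5 is removed. Section 7 shows that layers with subshocks are then unavoidable.
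3. Hypothesis 4 is weakened to (H4), and strict hyperbolicity to (H3).
4. Symmetry is needed at one state only, and the coupling condition only at that state and at speed zero.

We do not prove convergence of (1) as $\varepsilon\to0$. Nor do we treat general $BV$ data, or the nonconservative systems also considered in [BS2].

**Method.** Both the layer equation and the self-similar equation reduce to a stationary balance law $Q(s,\pi)'+\Lambda s=\dots$ coupled to an ordinary differential equation. One Kruzhkov-type inequality [K] controls both, and it never requires dividing by $\alpha$.

**Notation.** $O(2)$ denotes a smooth function that vanishes at the origin together with its first derivatives. We write $\operatorname{sgn}s=s/|s|$, with $\operatorname{sgn}0=0$. The symbol $\Delta$ denotes the difference between quantities labelled $1$ and $2$.

## 2. Reduced fluxes and an $L^1$ inequality

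Call $Q(s,\pi)\in\mathbb R^m$, with $s\in\mathbb R^m$, *scalar-like* if $\partial_sQ=\kappa\,\mathrm{Id}$ for a real function $\kappa$, called the *slope*. This is no restriction if $m=1$. If $m\ge2$, symmetry of second derivatives shows that $\kappa$ is independent of $s$.

For fixed $\pi$ define
$$
a\rhd s\iff (s-a)\cdot\big(Q(s)-Q(k)\big)\le0\ \text{ for all $k$ on the segment }[a,s].
$$
For $m\ge2$ this says that $a=s$ or $\kappa\le0$.

**Lemma 1.** *Let $\mathcal F=(\mathcal F_0,\mathcal F_1)$ be a smooth flux in $X=(X_0,X_1)$, $X_0\in\mathbb R^m$, depending on a parameter $\pi$. Assume that $\mathcal F(0,0)=0$ and $\partial_X\mathcal F(0,0)=\operatorname{diag}(0,\mathcal J)$ with $\mathcal J$ invertible. Assume that the zero eigenvalue has constant multiplicity, with continuation $\alpha$. Solve $\mathcal F_1=l$ for $X_1$, and let $Q(X_0,l,\pi)$ be the resulting value of $\mathcal F_0$. Then, near the origin:*

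(i) *$\partial_{X_0}Q=\alpha K$ with $K$ smooth and $K(0)=\mathrm{Id}$.*

(ii) *If $m=1$ and $l=\mathcal F_1(X^+,\pi)$, then $\sigma(X^+;k)$ has the sign of $\big(Q(k)-Q(X_0^+)\big)/(k-X_0^+)$.*

(iii) *Let $P(s,\pi)$ be any smooth map with $\partial_sP=\alpha K$, where $\alpha$ is scalar and $K(0)=\mathrm{Id}$. After a change of variable $s\mapsto s+O(2)$, which is the identity if $m=1$, the map $P$ is scalar-like and its slope has the sign of $\alpha$.*

*Proof.* (i) Let $\mathcal F_{ij}=\partial_{X_j}\mathcal F_i$. The multiplicity assumption gives $\mathcal F_{00}-\alpha=\mathcal F_{01}(\mathcal F_{11}-\alpha)^{-1}\mathcal F_{10}$. Hence
$$
\partial_{X_0}Q=\mathcal F_{00}-\mathcal F_{01}\mathcal F_{11}^{-1}\mathcal F_{10}=\alpha\big[\mathrm{Id}+\mathcal F_{01}(\mathcal F_{11}-\alpha)^{-1}\mathcal F_{11}^{-1}\mathcal F_{10}\big].
$$

(ii) Given $X_0=k$ and a small speed $\sigma$, solve the $\mathcal F_1$ component of the Rankine–Hugoniot equations for $X_1$. The remaining component reads $(k-X_0^+)\psi(k,\sigma)=0$, with $\psi$ smooth. When $X^+,\pi,k$ all vanish, $\psi=-\sigma$. So $\partial_\sigma\psi<0$ nearby, and the zero $\sigma(X^+;k)$ of $\psi(k,\cdot)$ has the sign of $\psi(k,0)$. This is the stated difference quotient.

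(iii) Let $m\ge2$, and let $K_i$ be the columns of $K$. For $i\ne j$, multiply $\partial_j(\alpha K_i)=\partial_i(\alpha K_j)$ by $K^{-1}$ and take the $i$-th component. This shows that $\partial_j\alpha$ is $\alpha$ times a smooth function. Integrating along rays gives $\alpha(s,\pi)=\alpha(0,\pi)\mathcal E(s,\pi)$, with $\mathcal E$ smooth and positive and $\mathcal E(0,\pi)=1$. Therefore
$$
P(s,\pi)=P(0,\pi)+\alpha(0,\pi)\int_0^1(\mathcal EK)(ts,\pi)\,s\,dt .
$$
Take the integral as the new variable. ∎

Part (iii) is a form of Boillat's observation that multiple eigenvalues of conservative systems are linearly degenerate.

We call $Q$, written in the variable $s$ given by (iii), the *reduced flux*. By the lemma, **a small stationary jump is admissible if and only if $s^-\rhd s^+$.** For $m\ge2$ a nontrivial stationary jump forces $\kappa=\alpha=0$, so it is a contact discontinuity.

Call $(s,\pi)$ a *regular pair* for $Q$ on an interval if:

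* $s$ has locally bounded variation up to the finite endpoints;
* $\pi$ and $p=Q(s,\pi)$ are Lipschitz;
* $s(x-)\rhd s(x+)$ for $Q(\cdot,\pi(x))$ at every interior point $x$.

**Lemma 2.** *Let $Q$ be scalar-like on a product of convex sets, with $|DQ|\le K_1$ and $|D^2Q|\le K_2$. For two regular pairs put*
$$q=\operatorname{sgn}(\Delta s)\cdot\big(Q(s_1,\pi_1)-Q(s_2,\pi_1)\big).$$
*Then $|q|\le K_1|\Delta s|$ and, as measures,*
$$
Dq\le\operatorname{sgn}(\Delta s)\cdot\Delta p'\,dx+K_1|\Delta\pi'|\,dx+K_2|\Delta\pi|\big(|\pi_2'|\,dx+|Ds_2|\big).\tag{3}
$$
*If the left endpoint is $0$ and $a_j\rhd s_j(0+)$ for $Q(\cdot,\pi_j(0))$, then*
$$
q(0+)\le K_1|\Delta a|+K_2|\Delta\pi(0)|\,|a_2-s_2(0+)|.\tag{4}
$$

*Proof.* The function $q$ is $|\Delta s|$ times an average of the slope. So it is a locally Lipschitz function of $(s_1,s_2,\pi_1)$, and it has locally bounded variation.

*Diffuse part.* We use two standard facts about the diffuse derivative $\tilde D$ of a $BV$ function: it obeys the chain rule, and it vanishes on each level set of the function [AFP, §§3.9–3.10].

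On $\{\Delta s=0\}$ we have $q=0$, so $\tilde Dq=0$ there. Near a continuity point where $\Delta s\ne0$, write
$$q=e\cdot(\Delta p-R),\qquad e=\operatorname{sgn}\Delta s,\qquad R=Q(s_2,\pi_1)-Q(s_2,\pi_2).$$
The vector $\Delta p-R$ is parallel to $e$, while $\tilde De\perp e$. Hence $\tilde Dq=e\cdot(\Delta p'\,dx-\tilde DR)$. The chain rule bounds $|\tilde DR|$ by the diffuse part of the last two terms of (3).

*Jumps.* Fix $x$. Put $Q_j=Q(\cdot,\pi_j(x))$, $\ell=K_2|\Delta\pi(x)|$, and
$$G_j(k,k')=\operatorname{sgn}(k-k')\cdot\big(Q_j(k)-Q_j(k')\big).$$
These functions are symmetric, and $G_1-G_2$ is $\ell$-Lipschitz in each argument.

We claim that $G_j(s_j^+,k)\le G_j(s_j^-,k)$ for every $k$. Since $Q_j(s_j^+)=Q_j(s_j^-)$, equality holds unless $m=1$ and $k$ lies strictly between $s_j^-$ and $s_j^+$. In that case $G_j(s_j^+,k)=-G_j(s_j^-,k)\le0$. Consequently
$$
G_1(s_1^+,s_2^+)\le G_1(s_1^-,s_2^+)\le G_2(s_1^-,s_2^-)+(G_1-G_2)(s_1^-,s_2^+)\le G_1(s_1^-,s_2^-)+\ell|s_2^+-s_2^-|.
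$$
This completes the proof of (3).

*Boundary.* Use the same notation at $x=0$, with $s_j=s_j(0+)$.

If $m=1$, let $k_j$ be the projection of $a_j$ onto the segment $[s_1,s_2]$. Then $k_j\in[a_j,s_j]$, so $G_j(s_j,k_j)\le0$. Hence
$$
G_1(s_1,s_2)\le G_1(s_1,k_1)+K_1|k_1-k_2|+G_1(k_2,s_2)\le K_1|\Delta a|+\ell|a_2-s_2|.
$$

If $m\ge2$, then $q(0+)=\kappa_1|\Delta s|$, and we may assume $\kappa_1>0$. Then $s_1=a_1$, so $q(0+)\le K_1|\Delta a|+\kappa_1|a_2-s_2|$. Either $a_2=s_2$, or $\kappa_2\le0$ and hence $\kappa_1\le\ell$. ∎

## 3. A normal form for the layer equations

Apply Lemma 1(i) to $f^{\rm h}$, with $s=\Pi_0z$, parameter $v$, and level $l=(\mathrm{Id}-\Pi_0)c^{\rm h}$. The constraint in (2) becomes $Q=\Pi_0c^{\rm h}$, where
$$Q=Lv+O(2),\qquad L=\Pi_0\partial_vf^{\rm h}(0).$$

Let $H$ be the restriction of $B_{22}^{-1}A_{21}$ to $\operatorname{ran}\Pi_0$, and put $\Lambda=LH$. The map $H$ is injective by (H2). So there is $\lambda_*>0$ with
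$$
\langle\zeta,\Lambda\zeta\rangle=\zeta\cdot A_{12}H\zeta=B_{22}H\zeta\cdot H\zeta\ge\lambda_*|\zeta|^2.\tag{5}
$$

Replace $v$ by the coordinates
$$p=\Pi_0c^{\rm h}-Lv,\qquad y=(\mathrm{Id}-H\Lambda^{-1}L)v\in\ker L .$$
Since $Q-\Pi_0c^{\rm h}=-p+O(2)$, the constraint is equivalent to $p=P(s,y,c)$ with $P=O(2)$. By implicit differentiation, $\partial_sP=\alpha\tilde K$ with $\tilde K(0)=\mathrm{Id}$.

If $m=1$, then $Q$ is strictly decreasing in $p$. So at any point of the constraint, $Q(k)-Q(s)$ and $P(k)-P(s)$ have the same sign for every $k$. Hence $P$ and $Q$ define the same relation $a\rhd s$. If $m\ge2$, we apply Lemma 1(iii) to $P$.

By (H1), the $s$-derivative at the origin of the right side of $v'=b^{-1}(f^{\rm p}-c^{\rm p})$ is $H$. Thus the linear term in $s$ is $-\Lambda s$ in the equation for $p'$, and is absent from the equation for $y'$. Translate $s$ by a linear function of $(y,c)$ to remove the other linear terms from $p'$. This preserves scalar-likeness and $\rhd$.

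Near the origin, (2) now reads
$$
P(s,y,c)'+\Lambda s=N_1(s,y,c),\qquad y'=My+\Gamma c+N_2(s,y,c).\tag{6}
$$
Here $P,N_1,N_2=O(2)$, $P$ is scalar-like, and $M,\Gamma$ are constant matrices. The state $u$ is a smooth function of $(s,y,c)$.

Condition (S2) says that $(s,(y,c))$ is a regular pair for $P$ that solves (6). Condition (S4) becomes
$$
s_b\rhd s(0+),\qquad y(0)=y_b,\qquad p(0)=\Pi_0c^{\rm h}-Lv_b,\qquad\Pi_+c^{\rm h}=\Pi_+f^{\rm h}(u_b).\tag{7}
$$
Here $y_b$ is the $y$-coordinate of $v_b$, and $s_b$ is the image of $\Pi_0z_b$ under the above changes of $s$, taken at $(y_b,c)$. Thus $s_b$ is smooth in $(c,u_b)$ and vanishes at the origin.

The same reduction applies to the linearized equations. It gives a linear bijection between the solutions of
$$
Bu'=Au-Sc\tag{8}
$$
and the solutions of $y'=My+\Gamma c$, with $s=p=0$.

**Lemma 3.**

(i) *The only possible imaginary eigenvalue of $M$ is $0$, and it is semisimple. The $y$-coordinate maps $\ker A$ isomorphically onto $\ker M$.*

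Using this map and $Dg(0)$, we identify $\ker M$ with $\ker DF(0)=\mathbb R^\mu$. We write $y=(y_-,y_0,y_+)$ for the stable, zero and unstable components, and similarly $M_\pm$, $\Gamma_\pm$, $\Gamma_0$.

(ii) *The restriction $\mathcal K$ of $-\Gamma_0$ to $\ker DF(0)$ satisfies $\langle\mathcal Kc,c\rangle>0$ for $c\ne0$.*

(iii) *The map $c\mapsto(\Pi_+c^{\rm h},\Pi_0c^{\rm h},\Gamma_+c)$, restricted to the positive eigenspace of $DF(0)$, is an isomorphism.*

*Proof.* (i) Take $c=0$ in (8). Constant solutions give the isomorphism.

If $Aa=i\omega Ba$ with $\omega\ne0$ real, then $\operatorname{Re}(\bar a\cdot Ba)=0$, so the $v$-component of $a$ vanishes. A Jordan chain at $0$ gives a solution $xa+a'$ with $Aa=0$ and $Ba=Aa'$. Then $a\cdot Ba=0$, with the same conclusion. In both cases the $y$-coordinate of $a$ is zero, which proves (i).

(ii) Write $c=Dg(0)\zeta\ne0$ with $A\zeta=0$. Then $Sc=E\zeta$. A solution with $y_\pm$ constant has the form $u=xa+a'$, where
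$$Aa=0,\qquad Dg(0)a=-\mathcal Kc,\qquad Ba=Aa'-E\zeta .$$
Taking the product of the last equation with $\zeta$ shows that $a\neq0$. Taking its product with $a$ gives $\langle\mathcal Kc,c\rangle=a\cdot Ba$, which is positive by (H2).

(iii) Let $\mathcal E_-$ consist of the vectors $\tilde u(0)+(\zeta,0)$, where $\Pi_+\zeta=0$ and $\tilde u$ solves $B\tilde u'=A\tilde u$ and decays exponentially at $+\infty$. The quadratic form of $A$ on such a vector equals
$$
-2\int_0^\infty\tilde u'\cdot B\tilde u'\,dx+\zeta\cdot A_{11}\zeta\le0 .
$$
Suppose the vector also lies in the sum $\mathcal R$ of the nonnegative eigenspaces of $E^{-1}A$. Then the form vanishes. This forces $\tilde u=0$ and puts the vector in $\ker A\cap\ker B$. So $\mathcal E_-\cap\mathcal R=\{0\}$.

Let $k_\pm$ be the dimension of $y_\pm$. The sum defining $\mathcal E_-$ is direct, because $\tilde v(0)$ determines $\tilde u$. Hence $k_-+h_-+m\le n_-$. Reversing $x$ gives $k_++h_++m\le n_+$. The left sides add up to
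$$(n-h-m-\mu)+(h-m)+2m=n-\mu ,$$
so both inequalities are equalities. It remains to prove injectivity.

Let $c=Df(0)a$ lie in the kernel, with $a$ in the positive eigenspace of $E^{-1}A$. The solution $u$ of (8) with $y(0)=0$ has $y_+\equiv0$, $v(0)=0$ and $\Pi_+z(0)=0$. Then $u-a$ solves the homogeneous equation with $y_+$ bounded. So $u-a=a_0+\tilde u$, with $a_0\in\ker A$ and $\tilde u$ decaying. Therefore
$$-(a+a_0)=\tilde u(0)-(z(0),0)\in\mathcal E_-\cap\mathcal R ,$$
and $a=0$. ∎

## 4. The truncated layer problem

Fix $\gamma>0$ such that $|e^{M_-x}|+|e^{-M_+x}|\le Ce^{-2\gamma x}$ for $x\ge0$. Multiply $P,N_1,N_2$ by $\chi(y_0/\delta)$, where $\chi\in C_c^\infty(\mathbb R^\mu)$ equals $1$ on the unit ball, and keep the same names. Then $P$ is still scalar-like, and
$$
|D^i(P,N_1,N_2)|\le C\delta^{2-i}\quad(i=0,1,2)\qquad\text{for }|s|,|y_\pm|,|c|\le4\delta,\ y_0\in\mathbb R^\mu.\tag{9}
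$$
In this section $C$ is independent of $\delta$, and $\delta$ is small.

A *trajectory* on $\mathcal I=(0,\infty)$ or $\mathcal I=\mathbb R$, with parameter $|c|\le\delta^2$, is a solution $U=(s,y)$ of the truncated system (6) such that $|s|,|y_\pm|\le\delta$ and $(s,(y,c))$ is a regular pair. Every trajectory satisfies $|y'|\le C\delta$.

On the half-line, a trajectory has *datum* $d=(s_b,y_-(0))$ if $|s_b|\le\delta$ and $s_b\rhd s(0+)$. Put $\mathcal I_x^r=\mathcal I\cap(x-r,x+r)$.

**Lemma 4 (existence).** *Let $|c|,|d|\le\delta^2$ and $\eta\in\mathbb R^\mu$. There is a half-line trajectory with datum $d$ and $y_0(0)=\eta$, and a trajectory on $\mathbb R$ with $y_0(0)=\eta$. Both satisfy*
$$|Ds|(\mathcal I_x^1)\le C\delta\quad\text{for all }x.\tag{10}$$
*If $\hat U=(\hat s,\hat y)$ is a constant trajectory with the same $c$, the half-line trajectory also satisfies, for $x\ge0$,*
$$
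|Ds|(\mathcal I_x^1)+\sup_{\mathcal I_x^1}|U-\hat U|\le C\int_{\mathcal I_x^2}|U-\hat U|+C\,\mathbf 1_{\{x<2\}}|s_b-\hat s|.\tag{11}
$$

*Proof.* Let $\kappa$ be the slope of $P$, and put
$$Y=My+\Gamma c+N_2,\qquad J=N_1-\Lambda s-P_yY.$$

*Approximation.* On $[0,1/\nu]$ consider
$$
-\nu s''+\kappa(U)s'=J(U),\qquad y'=Y(U),\tag{12}
$$
with $(s,y_-)=d$ at the left end, $(s,y_+)=0$ at the right end, and $y_0(0)=\eta$. For $\mathcal I=\mathbb R$, use the interval $[-1/\nu,1/\nu]$ and $d=0$.

Given a continuous $\tilde U$ with $|\tilde s|,|\tilde y_\pm|\le\delta$, solve the linear problem
$$
-\nu s''+\kappa(\tilde U)s'+\Lambda s=(N_1-P_yY)(\tilde U),\qquad y'=My+\Gamma c+N_2(\tilde U)
$$
with these side conditions. At an interior maximum of $|s|^2$ we have $s\cdot s'=0$ and $s\cdot s''\le0$. So (5) gives uniqueness, hence solvability, and the bound $|s|\le C\delta^2$. Also $|y_\pm|\le C\delta^2$. The solution map is continuous in $C^0$, and its image is bounded in $C^1$ for fixed $\nu$. Schauder's theorem gives a smooth solution $U^\nu$ of (12).

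*Variation bound.* Put $r=s'$. By (9),
$$J(U)'=-\Lambda r+O(\delta)(|r|+|y'|).$$
Let $e_\epsilon=r/(|r|^2+\epsilon^2)^{1/2}$. Then $e_\epsilon'\cdot r'\ge0$, and $e_\epsilon'\cdot r\to0$ boundedly as $\epsilon\to0$. Since $J(U)=\kappa r-\nu r'$, integration by parts gives
$$\liminf_{\epsilon\to0}\int_{x_1}^{x_2}e_\epsilon\cdot J(U)'\,dx\ge-|J(U(x_1))|-|J(U(x_2))|.$$
Together with (5), this yields
$$
\int_{x_1}^{x_2}|s'|\le C\Big(|J(U(x_1))|+|J(U(x_2))|+\int_{x_1}^{x_2}|Y(U)|\Big).\tag{13}
$$

Since $|J|,|Y|\le C\delta$, Helly's theorem gives a subsequence along which $s^\nu\to s$ pointwise and $y^\nu\to y$ locally uniformly. The bound (10) follows.

The functions $J$ and $Y$ are Lipschitz and vanish at $\hat U$. Pass to the limit in (13) and average over $x_1\in(x-2,x-1)$ and $x_2\in(x+1,x+2)$. If $x<2$, take $x_1=0$ instead, where $s^\nu=s_b$. Since $|y'|\le C|U-\hat U|$, this gives (11).

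*The equation.* The function $p^\nu=P(U^\nu)-\nu r$ has the bounded derivative $N_1-\Lambda s^\nu$, and $\nu r\to0$ in $L^1_{\rm loc}$. So $p^\nu$ converges locally uniformly to a Lipschitz function $p$, equal to $P(U)$ almost everywhere, and (6) holds.

*Admissibility for $m=1$.* At an interior point $x_0$ let $s^\pm=s(x_0\pm)$. At the endpoint of the half-line let $s^-=s_b$ and $s^+=s(0+)$. Suppose, say, that $s^-<s^+$ and that $s^-\rhd s^+$ fails.

Then $P(k,y(x_0),c)<p(x_0)$ for some $k\in(s^-,s^+)$. Near $x_0$ and for small $\nu$, it follows that $\nu r=P(U^\nu)-p^\nu<0$ wherever $s^\nu=k$. But $s^\nu$ must cross $k$ upwards there, a contradiction.

*Admissibility for $m\ge2$.* Interior jumps force $\kappa=0$ and are admissible. At the endpoint we need only consider $\kappa(y(0),c)>0$.

On a short interval $[0,x_1]$ and for small $\nu$, (12) gives $(\nu|r|)'\ge-|J|\ge-C$. Averaging gives $\limsup_{\nu\to0}\nu|r(0)|\le Cx_1$, and $x_1$ is arbitrarily small. Since $\nu r(0)\to\kappa\,(s_b-s(0+))$, we get $s(0+)=s_b$. ∎

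**Lemma 5 (stability).** *Let $U_1,U_2$ be trajectories on $\mathcal I$, with $U_2$ satisfying* (10). *For $x_0\in\overline{\mathcal I}$ put $\omega=e^{-\gamma|x-x_0|}$, $\|\cdot\|=\int_{\mathcal I}\omega|\cdot|\,dx$, and*
$$\mathcal D=|\Delta c|+|\Delta y_0(x_0)|+\omega(0)|\Delta d|,$$
*where the last term is omitted if $\mathcal I=\mathbb R$. Then*
$$\|\Delta s\|\le C\delta\mathcal D,\qquad\|\Delta y\|+\sup\omega|\Delta y|\le C\mathcal D .$$

*Proof.* Put $Z=\|\Delta U\|+\mathcal D$. It is finite because $y_0$ grows at most linearly. By (6) and (9),
$$\|\Delta y'\|\le CZ,\qquad \|\Delta N_1\|+\|\Delta N_2\|\le C\delta Z .$$
The one-dimensional Sobolev inequality then gives
$$
\sum_{i\in\mathbb Z}\ \sup_{\mathcal I_i^1}\omega|\Delta y|\le CZ.\tag{14}
$$

Apply Lemma 2 with $\pi_j=(y_j,c_j)$, $K_1=C\delta$ and $K_2=C$. We have the following bounds.

* By (5), $\operatorname{sgn}(\Delta s)\cdot\Delta p'\le-\lambda_*|\Delta s|+|\Delta N_1|$.
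* By (10), (14) and $|y_2'|\le C\delta$, the last two terms of (3) have $\omega$-integral at most $C\delta Z$.
* We have $\int|\omega'q|\le C\delta Z$ and, on the half-line, $\omega(0)q(0+)\le C\delta Z$ by (4) and (14).

Integrating (3) against $\omega$ therefore gives $\|\Delta s\|\le C\delta Z$.

Now integrate the equation for $\Delta y_-$ from the left end of $\mathcal I$, the equation for $\Delta y_+$ from $+\infty$, and the equation for $\Delta y_0$ from $x_0$. This gives $\|\Delta y\|\le C\mathcal D+C\delta Z$. Hence $Z\le C\mathcal D$, and the lemma follows. ∎

In particular, the trajectories of Lemma 4 are unique. We need two further consequences.

First, let $\hat U$ be a constant trajectory with the same $c$, and let $\hat d=(\hat s,\hat y_-)$. Combining (11) with Lemma 5 at $x_0=x$ gives
$$
|U(x)-\hat U|\le C\big(|y_0(x)-\hat y_0|+e^{-\gamma x}|d-\hat d|\big).\tag{15}
$$

Second, on the half-line,
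$$
p(0)\ \text{ and }\ y_+(0)+M_+^{-1}\Gamma_+c\ \text{ are $C\delta$-Lipschitz in $(c,d,\eta)$ and vanish at }0.\tag{16}
$$
For the first quantity, use
$$|\Delta p(0)|\le\int_0^1(|\Delta p|+|\Delta p'|)\le C\|\Delta s\|+C\delta Z .$$
The second equals $-\int_0^\infty e^{-M_+x}(N_2)_+\,dx$.

Let $U^\theta$ be the trajectory on $\mathbb R$ with $y_0(0)=\theta$. By uniqueness and translation invariance, $\Phi_x(\theta)=y_0^\theta(x)$ is a continuous flow on $\mathbb R^\mu$, depending on $c$. It plays the role of the flow on a center manifold.

**Lemma 6 (asymptotic phase).** *For each half-line trajectory of Lemma 4 there is a unique $\theta=\theta(c,d,\eta)$ with $\int_0^\infty e^{\gamma x}|U-U^\theta|\,dx<\infty$. It satisfies*
$$
\int_0^\infty e^{\gamma x}|U-U^\theta|\,dx+\sup_{x\ge0}e^{\gamma x}|y_0(x)-\Phi_x(\theta)|\le C\delta.\tag{17}
$$
*The map $\theta$ is continuous, $\theta(0,0,0)=0$, and $|\theta-\eta|\le C\delta$.*

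*Proof.* For $i\in\mathbb N$ put $\theta_i=\Phi_{-i}(y_0(i))$. Restrict $U^{\theta_i}$ to the half-line, with its own trace as datum, and apply Lemma 5 with $x_0=i$. Since $\mathcal D\le C\delta e^{-\gamma i}$, we obtain (17) on $[0,i]$ with $\theta_i$ in place of $\theta$. In particular $|\theta_i-\eta|\le C\delta$. By Lemma 5, any limit point of $(\theta_i)$ satisfies (17).

Lemma 5 on $\mathbb R$ gives $|\theta-\theta'|\le Ce^{\gamma x}|\Phi_x(\theta)-\Phi_x(\theta')|$ for $x\ge0$. If $\theta$ and $\theta'$ are both phases of $U$, the right side is integrable, so $\theta=\theta'$.

Finally, $\theta$ is locally bounded, and (17) passes to limits of $(c,d,\eta,\theta)$. This gives continuity. ∎

We do not claim that $\theta$ is Lipschitz. It will suffice to control the trajectories whose phase is an equilibrium. Each small state $u$ gives a constant trajectory $\hat U(u)=(\hat s(u),\hat y(u))$ with parameter $f(u)$.

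**Lemma 7.** *For $u$ small and $|d|\le\delta^2$ there is a unique $\eta=\Sigma(u,d)$ with $\theta(f(u),d,\eta)=\hat y_0(u)$. The map $\Sigma(u,d)-\hat y_0(u)$ is $C\delta$-Lipschitz and vanishes at $(0,0)$.*

*Proof.* Existence follows from Brouwer's theorem, since $\theta-\eta$ is continuous and bounded.

Let $U_1,U_2$ be two such trajectories, for $(u_j,d_j)$, with $c_j=f(u_j)$. Put $\tilde U_j=U_j-\hat U(u_j)$. In this proof the weight in $\|\cdot\|$ is $\omega=e^{\gamma x}$. By (17) and (11),
$$
\|\tilde U_j\|+\int\omega\,|Ds_j|\le C\delta.\tag{18}
$$

Each $\tilde U$ solves
$$p'+\Lambda\tilde s=\tilde N_1,\qquad \tilde y'=M\tilde y+\tilde N_2,\qquad\text{where }\tilde N=N(U,c)-N(\hat U(u),c).$$
By (9), $|\Delta\tilde N|\le C\delta|\Delta\tilde U|+C|\Delta u|\,|\tilde U_2|$. With $Z=\|\Delta\tilde U\|+|\Delta u|+|\Delta d|$, it follows that $\|\Delta\tilde N\|\le C\delta Z$, and that (14) holds for $\Delta\tilde y$.

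Apply Lemma 2 to $\tilde s_1,\tilde s_2$, with flux $P(\,\cdot+\hat s,y,c)$ and parameters $\pi_j=(\hat s(u_j),y_j,c_j)$. Then $|\Delta\pi|\le|\Delta\tilde y|+C|\Delta u|$. In the last term of (3), the part containing $|\Delta u|$ has $\omega$-integral at most $C\delta|\Delta u|$, by (18) and $|y_2'|\le C|\tilde U_2|$. All other terms are estimated as in Lemma 5. There is no contribution at infinity, because $\omega q$ is integrable. Hence $\|\Delta\tilde s\|\le C\delta Z$.

Integrate $\tilde y_-$ from $0$, and integrate $\tilde y_0$ and $\tilde y_+$ from $+\infty$. This gives
$$\|\Delta\tilde y\|\le C(|\Delta u|+|\Delta d|)+C\delta Z,\qquad|\Delta\tilde y_0(0)|\le C\delta Z .$$
So $Z\le C(|\Delta u|+|\Delta d|)$. Since $\tilde y_0(0)=\eta-\hat y_0(u)$, both uniqueness and the Lipschitz bound follow. ∎

## 5. The boundary condition for the inviscid system

Apply Lemma 1 to $F$. It gives coordinates $(\tau,c_\sharp)$ on the state space, where $c_\sharp=(c_-,c_+)$ is the noncharacteristic part of the flux and $\tau=w_0+O(2)$. In these coordinates
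$$F(w)_0=\phi(\tau,c_\sharp),$$
with $\phi$ scalar-like. Let $u(\tau,c_\sharp)$ be the corresponding state. In this section, $\rhd$ between values of $\tau$ refers to $\phi(\cdot,c_\sharp)$.

**Proposition 8.** *There are $\rho_0>0$ and Lipschitz maps $\Psi,T$, defined near $0$ and vanishing at $0$, with the following properties. For a state $\bar w$ with flux $c$ and coordinate $\bar\tau$, consider the conditions*
$$
c_+=\Psi(c_-,c_0,u_b),\qquad T(c_-,c_0,u_b)\rhd\bar\tau.\tag{19}
$$

(i) *If $\varphi$ satisfies* (S2)–(S4) *and $|\bar w|,|u_b|,\sup|\varphi|\le\rho_0$, then* (19) *holds. Two such layers satisfy*
$$\int_0^\infty e^{-\gamma x}|\Delta\varphi|\,dx\le C(|\Delta c|+|\Delta u_b|).$$

(ii) *If $\bar w$ and $u_b$ are small enough and satisfy* (19), *there is a layer satisfying* (S2)–(S4), *and $\sup|\varphi|\to0$ as $(\bar w,u_b)\to0$.*

*Proof.* We choose $\delta$ small for the last time in this proof. All other neighborhoods are then small in terms of $\delta$.

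Put $d=(s_b,(y_b)_-)$ and $\eta=(y_b)_0$. These are smooth functions of $(c,u_b)$ and do not depend on $\delta$. Let $U$ be the half-line trajectory with data $(c,d,\eta)$. By Section 3 and Lemma 5, any small layer must be $U$, and the estimate in (i) follows. Conversely, $U$ satisfies (S2) whenever $\sup|U|$ is small.

*Step 1: the remaining boundary conditions.* In (7) it remains to impose
$$\Pi_+c^{\rm h}=\Pi_+f^{\rm h}(u_b),\qquad p(0)=\Pi_0c^{\rm h}-Lv_b,\qquad y_+(0)=(y_b)_+ .$$
By Lemma 3(iii) and (16), as equations for $c_+$ these are a $C\delta$-Lipschitz perturbation of a fixed invertible linear system. By the contraction principle they are equivalent, near $0$, to $c_+=\Psi(c_-,c_0,u_b)$, with $\Psi$ Lipschitz and $\Psi(0)=0$.

If $\mu=0$, estimate (15) with $\hat U=\hat U(g^{-1}(\bar w))$ now finishes the proof. So assume $\mu\ge1$.

*Step 2: definition of $T$.* The map $\Upsilon(\tau)=\hat y_0(u(\tau,c_\sharp))$ has derivative $\mathrm{Id}$ at $\tau=0$, $c_\sharp=0$. By Lemma 7, the map $\tau\mapsto\Sigma(u(\tau,c_\sharp),d)-\tau$ is $\frac12$-Lipschitz near $0$. So the equation
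$$\Sigma(u(T,c_\sharp),d)=\eta$$
has a unique small solution $T$. It is Lipschitz in $(c,u_b)$ and vanishes at $0$. Substituting $c_+=\Psi$ gives the map in (19).

From now on we use $\tau$, through $\Upsilon$, as a local coordinate for the flow $\Phi$. Let $\tau^*$ be the coordinate of the phase $\theta(c,d,\eta)$; it is small by Lemma 6. Put
$$V(\tau)=\phi(\tau,c_\sharp)-c_0 .$$
The zeros of $V$ are the states with flux $c$. In particular $V(\bar\tau)=0$.

*Step 3: $T\rhd\bar\tau$ if and only if $\tau^*\rhd\bar\tau$.* Let $\tau$ be a small zero of $V$, and put $u=u(\tau,c_\sharp)$. By Lemma 7,
$$\tau^*=\tau\iff\eta=\Sigma(u,d)\iff T=\tau .$$
Taking $\tau=\bar\tau$ proves the claim for $\mu\ge2$.

Let $\mu=1$. The continuous function $\theta(c,d,\cdot)-\hat y_0(u)$ has a single zero and differs from the identity by a bounded function. Therefore
$$\operatorname{sgn}(\tau^*-\tau)=\operatorname{sgn}(\eta-\Sigma(u,d))=\operatorname{sgn}(T-\tau).$$
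So either $T=\tau^*$, or $V$ has no zero on the closed segment $[T,\tau^*]$. Since $a\rhd\bar\tau$ means $(\bar\tau-a)V\ge0$ on $[a,\bar\tau]$, the claim follows.

*Step 4: the flow.* Compare the trajectory on $\mathbb R$ through $\Upsilon(\tau)$ with the constant trajectory $\hat U(u(\tau,c_\sharp))$, whose parameter is $c+V(\tau)$. Lemma 5 gives $\|\Delta U\|\le C|V(\tau)|$. Subtracting the two equations for $y_0$, and using $D\Upsilon=\mathrm{Id}+O(\delta)$, we obtain
$$
|\Phi_x(\tau)-\tau-x\,\mathcal KV(\tau)|\le C\delta|V(\tau)|,\qquad0\le x\le1.\tag{20}
$$

We claim that $\tau^*\rhd\bar\tau$ if and only if
$$
\Phi_x(\tau^*)\text{ converges, as $x\to\infty$, to a small zero $\underline\tau$ of $V$ with }\underline\tau\rhd\bar\tau.\tag{21}
$$
We also claim that, in this case, $|\Phi_x(\tau^*)-\bar\tau|\le2|\tau^*-\bar\tau|$ for all $x\ge0$.

Let $\mu=1$. Orbits of a continuous flow on the line are constant or strictly monotone, and their finite limits are rest points. By (20) and Lemma 3(ii), the small rest points are exactly the zeros of $V$, and the other small points move in the direction $\operatorname{sgn}V$.

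If $\tau^*\rhd\bar\tau$, the orbit therefore converges to the first zero $\underline\tau$ of $V$ on the segment from $\tau^*$ to $\bar\tau$, and $\underline\tau\rhd\bar\tau$.

Conversely, (21) gives $\tau^*\rhd\underline\tau$ and $\underline\tau\rhd\bar\tau$. Suppose, say, that $\tau^*<k<\bar\tau$. Then $\tau^*<k\le\underline\tau$ or $\underline\tau<k<\bar\tau$, and in both cases $V(k)\ge0$. So $\tau^*\rhd\bar\tau$.

Let $\mu\ge2$. Then $V(\tau)=\kappa(\tau-\bar\tau)$ with $\kappa$ small. There are three cases.

* If $\kappa=0$, all small points are at rest, and both conditions hold.
* If $\kappa<0$, then (20) and Lemma 3(ii) show that $\Phi_1$ multiplies the distance to $\bar\tau$ by at most $1-|\kappa|/C$. Again both conditions hold.
* If $\kappa>0$, then $\Phi_1$ multiplies that distance by at least $1+\kappa/C$. Since the flow is invertible, both conditions are equivalent to $\tau^*=\bar\tau$.

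The bound on the orbit follows in each case from monotonicity or from (20).

*Step 5: conclusion.* By (17) and (15), $\Phi_x(\tau^*)$ converges to a small zero $\underline\tau$ of $V$ if and only if $U(x)\to\hat U(u(\underline\tau,c_\sharp))$. So (21) is condition (S3). This proves (i).

For (ii), it remains to show that $\sup|U|\to0$ as the data tend to $0$. Fix $R>0$. For $x\le R$, Lemma 5 gives
$$|y_0(x)|\le Ce^{\gamma R}(|c|+|d|+|\eta|).$$
For $x\ge R$, (17) and Step 4 give
$$|y_0(x)|\le C(|\tau^*|+|\bar\tau|+|c|)+C\delta e^{-\gamma R}.$$
Since $R$ is arbitrary, $\sup|y_0|\to0$. Now apply (15) with $\hat U=\hat U(g^{-1}(\bar w))$. ∎

## 6. The wave fan: proof of (a) and (b)

Let $\lambda_j$ be the distinct eigenvalues of $DF(0)$. Write $w^j$ for the corresponding spectral component of $w$, and $w^{\hat\jmath}$ for the remaining components. A *fan* is a function $w(\xi)$ as in (S1). Its equation is
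$$
p'=-w,\qquad p(\xi):=F(w)-\xi w.\tag{22}
$$

For $\xi$ near $\lambda_j\ge0$, apply Lemma 1 to $F(w)-\xi w$ with parameter $\xi-\lambda_j$. This gives a coordinate $s=w^j+O(2)$ and a scalar-like flux $Q=O(2)$ such that
$$
p^j=Q(s,\pi),\qquad\pi=(p^{\hat\jmath},\xi-\lambda_j).\tag{23}
$$
The state $w$ is a smooth function of $(s,\pi)$. The jumps of a small $BV$ solution of (22) near $\lambda_j$ are admissible exactly when $(s,\pi)$ is a regular pair. For $\lambda_j=\xi=0$ we recover $s=\tau$ and $Q=\phi$.

### 6.1 Existence

The next lemma is a version of the envelope construction of [B, BB], with the monotone envelope used in [BS1, BS2].

**Lemma 9.** *Let $\lambda_j\ge0$, let $\varsigma$ lie in the $j$-th eigenspace, and let $\epsilon=|w_r|+|\varsigma|$ be small. There is a fan with $w(+\infty)=w_r$ and $\operatorname{TV}w\le C|\varsigma|$ that is locally constant for $|\xi-\lambda_j|>C\epsilon$ and has the following properties.*

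* *If $\lambda_j>0$, then $w(0+)=w_r+\varsigma+O(\epsilon^2)$, and $w(0+)$ is continuous in $(w_r,\varsigma)$.*
* *If $\lambda_j=0$, then $F(w(0+))=F(w_r)+O(\epsilon^2)$, and $a\rhd\bar\tau$ for some $a=(w_r)_0+\varsigma+O(\epsilon^2)$. Both $F(w(0+))$ and $a$ are continuous in $(w_r,\varsigma)$.*

*Proof. Multiple eigenvalue.* Let $\xi$ be the eigenvalue of $DF(w_r)$ near $\lambda_j$. Let $(s,\pi)$ be the coordinates of $w_r$ in (23) for this $\xi$. The slope of $Q(\cdot,\pi)$ vanishes. So the state $w_l$ with coordinates $(s+\varsigma,\pi)$ is joined to $w_r$ by a contact discontinuity of speed $\xi$.

Use this jump if $\xi>0$, and the constant fan otherwise. If $\lambda_j=0$, let $a$ be the $\tau$-coordinate of $w_l$. Then either $a=\bar\tau$, or the slope of $\phi$ at $w(0+)$ is nonpositive. Also $F(w(0+))=F(w_r)+\max(\xi,0)(w_l-w_r)$.

*Simple eigenvalue.* Regard $\varsigma$ as a number. For a continuous function $\zeta$ on $[0,1]$ with $|\zeta|\le1$, put
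$$
W(t)=w_r+\varsigma\int_0^t(1,\zeta),\qquad\psi(t)=\int_0^tDF^j(W)(1,\zeta),\qquad\sigma=\max\{0,(\operatorname{conc}\psi)'\}.
$$
The concave envelope $\operatorname{conc}\psi$ is $C^1$, and
$$(\operatorname{conc}\psi)'(t)=\inf_{t_1<t}\ \sup_{t_2>t}\frac{\psi(t_2)-\psi(t_1)}{t_2-t_1}\qquad(0<t<1).$$
Hence $\sigma=\lambda_j+O(\epsilon)$ and $\|\Delta\sigma\|_\infty\le\|\Delta\psi'\|_\infty\le C\epsilon\|\Delta\zeta\|_\infty$. It follows that
$$\zeta\mapsto-\big(\partial_{w^{\hat\jmath}}F^{\hat\jmath}(W)-\sigma\big)^{-1}\partial_{w^j}F^{\hat\jmath}(W)$$
is a contraction with values of size $O(\epsilon)$. Its fixed point depends continuously on $(w_r,\varsigma)$ and satisfies
$$F^{\hat\jmath}(W)'=\sigma\,(W^{\hat\jmath})',\qquad F^j(W)'=\varsigma\psi'.$$

For $\xi\ge0$ let $t(\xi)$ be the measure of $\{\sigma>\xi\}$, and put $w(\xi)=W(t(\xi))$. The number $t(\xi)$ is the smallest maximizer of $\psi(t)-\xi t$, so $\psi=\operatorname{conc}\psi$ there. Therefore
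$$
F(w(\xi))-\xi w(\xi)=F(w_r)-\xi w_r+\int_0^1\max(\sigma-\xi,0)\,W'\,dt .
$$
Differentiating in $\xi$ gives (22). Setting $\xi=0$ gives the assertions about $F(w(0+))$.

At a jump, $\sigma=\xi$ on $[t(\xi),t(\xi-)]$. So $F^{\hat\jmath}(W)-\xi W^{\hat\jmath}$ is constant on this interval. There the reduced flux at $k=W^j(t)$ equals $\varsigma(\psi(t)-\xi t)$ plus a constant. Since $t(\xi)$ maximizes $\psi(t)-\xi t$, we get $s^-\rhd s^+$.

If $\lambda_j=0$, the same argument on $[t(0),1]$, where $\sigma=0$, gives $a\rhd\bar\tau$ for $a=W^j(1)$. If $\lambda_j>0$, then $w(0+)=W(1)$. ∎

Juxtapose these fans in decreasing order of $\lambda_j\ge0$, starting from $w_{\rm in}$, with strengths $\varsigma=(\varsigma_0,\varsigma_+)$. The boundary flux $c$ and the value $a$ are continuous in $\varsigma$. With $R=|w_{\rm in}|+|\varsigma|^2$, they satisfy
$$c_+=DF(0)\varsigma_++O(R),\qquad|c_-|+|c_0|=O(R),\qquad a=\varsigma_0+O(R).$$

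The equations $c_+=\Psi(c_-,c_0,u_b)$ and $a=T(c_-,c_0,u_b)$ therefore take the form $\varsigma=\mathcal G(\varsigma)$, where $\mathcal G$ is continuous and
$$|\mathcal G(\varsigma)|\le C(|w_{\rm in}|+|u_b|+|\varsigma|^2).$$
Brouwer's theorem gives a solution with $|\varsigma|\le2C(|w_{\rm in}|+|u_b|)$. Then (19) holds, and Proposition 8(ii) supplies the layer. This proves existence and the bounds in (a).

### 6.2 Uniqueness and stability

Let $\rho\le\rho_0$ be small; the constants below do not depend on it. Let $(w_1,\varphi_1)$ be any solution bounded by $\rho$. Let $(w_2,\varphi_2)$ be a solution constructed above, for possibly different data. Choose $\epsilon_0\le\rho$ so small that the latter is bounded by $\rho$ and $\operatorname{TV}w_2\le\rho$. By Proposition 8(i), both satisfy (19).

If the distance from $\xi$ to the spectrum of $DF(0)$ exceeds $C\rho$, the map $w\mapsto F(w)-\xi w$ is bi-Lipschitz on $\{|w|\le\rho\}$. By (22), a fan is locally Lipschitz near such $\xi$ and satisfies $(DF(w)-\xi)w'=0$. So it is locally constant there. Thus, for a fixed large $C_1$, both fans are locally constant outside the intervals
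$$\mathcal I_j=(\lambda_j-C_1\rho,\lambda_j+C_1\rho)\cap(0,\infty),\qquad\lambda_j\ge0 .$$

Call their values on the complementary intervals the *plateaus*, and put
$$\mathcal X=\int_0^\Xi|\Delta w|\,d\xi+|\Delta u_b| .$$
The plateaus have length bounded below, so $|\Delta w|\le C\mathcal X$ on each of them. By (22), $\sup_{[0,\Xi]}|\Delta p|\le C\mathcal X$. In particular $|\Delta c|+|\Delta T|\le C\mathcal X$.

Apply Lemma 2 to (23) on $\mathcal I_j$, with $K_1=C\rho$ and $K_2=C$. We have the following bounds.

* Since $\Delta w^j=\Delta s+O(\rho)|\Delta w|$, equation (22) gives $\operatorname{sgn}(\Delta s)\cdot(\Delta p^j)'\le-|\Delta s|+C\rho|\Delta w|$.
* Since $|\Delta\pi'|\le C|\Delta w|$, $|\Delta\pi|\le C\mathcal X$ and $|\mathcal I_j|+|Ds_2|(\mathcal I_j)\le C\rho$, the other terms of (3) have integral at most $C\rho\mathcal X$.
* At an endpoint adjacent to a plateau, $|q|\le C\rho\mathcal X$.
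* If $\lambda_j=0$, then (19) and (4) give $q(0+)\le C\rho\mathcal X$.

Hence $\int_{\mathcal I_j}|\Delta s|\le C\rho\mathcal X$. Since $|\Delta w|\le C(|\Delta s|+|\Delta p|)$, we obtain
$$
\int_{\mathcal I_j}|\Delta w|\,d\xi\le C\rho\mathcal X.\tag{24}
$$

By (22) and (24), $\Delta p$ changes by $O(\rho\mathcal X)$ across $\mathcal I_j$. At an endpoint adjacent to a plateau,
$$\Delta p=(DF(0)-\lambda_j)\Delta w+O(\rho\mathcal X).$$
Two facts follow.

1. Between the plateaus on the two sides of $\mathcal I_j$, with $\lambda_j>0$, each component $\Delta w^l$ with $l\ne j$ changes by $O(\rho\mathcal X)$.
2. On the leftmost plateau, $\Delta c=DF(0)\Delta w+O(\rho\mathcal X)$.

So $\Delta w^l=\Delta w_{\rm in}^l+O(\rho\mathcal X)$ on every plateau to the right of $\lambda_l$. On every plateau to the left of $\lambda_l>0$, we have $\Delta w^l=\Delta c^l/\lambda_l+O(\rho\mathcal X)$. Together with (24), this gives
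$$
|\Delta c_-|+|\Delta c_0|\le C|\Delta w_{\rm in}|+C\rho\mathcal X,\qquad
\mathcal X\le C\big(|\Delta w_{\rm in}|+|\Delta u_b|+|\Delta c_+|\big)+C\rho\mathcal X .
$$

By (19), $|\Delta c_+|\le C(|\Delta c_-|+|\Delta c_0|+|\Delta u_b|)$. For $\rho$ small we conclude that
$$\mathcal X\le C(|\Delta w_{\rm in}|+|\Delta u_b|).$$
With $|\Delta c|\le C\mathcal X$ and Proposition 8(i), this proves (b). For equal data it proves the uniqueness in (a). ∎

## 7. Proof of (c), and examples

### 7.1 Proof of (c)

*The form (1).* Hypothesis 1 of [BS2] says that, in suitable variables $u=(z,v)$, the system $g(u)_t+f(u)_x=(\mathcal B(u)u_x)_x$ becomes, after multiplication by an invertible matrix,
$$Eu_t+Au_x=Bu_{xx}+G(u,u_x)u_x .$$
Here $E,A,B$ are as in (H1) at every state, $B$ is symmetric, and the first $h$ rows of $G$ vanish.

Then $\mathcal B=Dg\,E^{-1}B$ has range $\mathcal V(u)=\operatorname{ran}\partial_vg$. The condition on $G$ gives
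$$D^2g(a,E^{-1}Ba)\in\mathcal V\quad\text{for all }a.$$
Polarize this on a basis of eigenvectors $e_i$ of $E^{-1}B$, with eigenvalues $\nu_i\ge0$. We get $(\nu_i+\nu_j)D^2g(e_i,e_j)\in\mathcal V$. So all derivatives of $\partial_vg$ take values in $\mathcal V$, and $\mathcal V$ is constant.

After a constant linear change of the equations, $\mathcal V=\{0\}\times\mathbb R^{n-h}$. The first $h$ components of $g$ then depend on $z$ only, and we take them as the new $z$. This gives (1) and (H1). Hypotheses 2, 3 and 4 of [BS2] imply (H2), (H3) and (H4) respectively. Hypotheses 4 and 5 take the form stated in Section 1.1.

*The boundary condition.* Under Hypotheses 4 and 5, the sign of $\alpha$ depends only on $v$ [BS2, §2.2]. For $h=1$, the shock speeds of $f^{\rm h}(\cdot,v_b)$ are averages of $\alpha(\cdot,v_b)$. So in all cases (S4) says that $v(0)=v_b$, and that $z(0+)=z_b$ if $\alpha(u_b)>0$. This is the condition $\boldsymbol\beta=0$.

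*Smoothness.* If $m=0$, then (6) is a smooth ordinary differential equation.

Otherwise, note that $f^{\rm h}$ is a submersion by (H2). Let $X$ be a vector field tangent to its level sets. By Hypothesis 5, $X\alpha$ vanishes on the regular hypersurface $\{\alpha=0\}$. So $X\alpha$ is $\alpha$ times a smooth function. Hence, on each local level set, $\alpha$ vanishes either nowhere or identically.

In the first case $s$ is a smooth function of $(p,y)$. In the second, $P$ is independent of $s$, and the first equation of (6) reads $P_yY+\Lambda s=N_1$. This determines $s$ as a smooth function of $y$. In both cases (6) reduces to a smooth ordinary differential equation, so $\varphi$ is smooth. ∎

### 7.2 Subshocks are unavoidable without Hypothesis 5

Steady solutions that are not $C^1$ were already noticed in [BS1]. Our uniqueness statement shows that the boundary Riemann problem can force them. The system
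$$z_t+(z^2/2+v)_x=0,\qquad v_t+z_x=\varepsilon v_{xx}$$
satisfies (H1)–(H4), and Hypotheses 1–4 of [BS2] with $\alpha=z$.

For small $a>0$, take $w_{\rm in}=(-a,0)$ and $u_b=(2a,-3a^2/2)$. For the constant fan $w\equiv w_{\rm in}$, equations (2) read
$$v=(a^2-z^2)/2,\qquad (z^2/2)'=-(z+a).$$
Let $z$ decrease from $2a$ to $a$, which takes a finite length, and then jump to the constant $-a$. The jump is an admissible stationary Burgers shock, so this is a solution.

By (a), it is the only small solution. Thus, although $\alpha(u_b)>0$, no small solution has a continuous layer with $\varphi(0)=u_b$.

### 7.3 Two physical systems not covered by [BS2]

Let $\varrho$, $\mathsf u$ and $\vartheta$ denote density, normal velocity and temperature, with pressure $R\varrho\vartheta$.

*Heat-conducting gas without viscosity.* Here $z=(\varrho,\varrho\mathsf u)$ and $v=\vartheta$. Conditions (H1)–(H3) are read off the matrices in [BS2, §2.3] with the viscosity set to zero. The hyperbolic block is the isothermal Euler system, with simple eigenvalues $\mathsf u\pm\sqrt{R\vartheta}$. So (H4) holds while Hypothesis 4 fails. The theorem applies at every state with $\varrho,\vartheta>0$. This includes the isothermal sonic states $|\mathsf u|=\sqrt{R\vartheta}$, where the kernel of the block changes dimension.

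*Planar three-dimensional Navier–Stokes–Fourier flow.* Each of the two tangential velocities adds a diagonal entry $1$ to $E$, an entry $\mathsf u$ to $A$, and a positive entry to $B$. The eigenvalue $\mathsf u$ has constant multiplicity three, so the system is not strictly hyperbolic. It satisfies (H1)–(H4), including at the doubly characteristic states $\mathsf u=0$.
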